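\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\begin{center}
{\Large\textbf{A covariance identity for random walks with quadratic irrational steps}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} random walk on the circle, Wasserstein metric, exponential sum, quadratic irrational}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 60G50, 11K38, 11R42}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
For a centered random walk on $\mathbb{R}/\mathbb{Z}$ moving by integer multiples of a quadratic irrational, Borda found the asymptotic mean and variance of the squared Wasserstein distance between the empirical measure and the uniform one. We give a short elementary proof of his theorem, based on an exact formula for the covariance of two exponential sums. The proof also improves the error term in the variance from $O((\log\log N)^2/N^2)$ to $O(1/N^2)$.
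\end{abstract}

\section{Introduction}

A random walk on the circle which moves by integer multiples of an irrational number $\alpha$ equidistributes at a speed that depends on the rational approximations of $\alpha$. Borda \cite{BO} discovered that when $\alpha$ is quadratic, the constants in this speed are given by units and zeta values of the field $\mathbb{Q}(\alpha)$. The purpose of this paper is to give a simpler proof of his result, with a better error term.

Let $X_1, X_2, \ldots$ be i.i.d.\ random variables with values in $\Z$ and partial sums $S_n = X_1+\cdots+X_n$. Write $\lambda$ for the uniform probability measure on $\mathbb{T}=\mathbb{R}/\Z$, and put
\[ \mu_N = \frac{1}{N} \sum_{n=1}^N \delta_{S_n \alpha \bmod \Z}, \qquad W_N = W_{\mathbb{T},2}^2 (\mu_N, \lambda), \]
where $W_{\mathbb{T},2}$ is the quadratic Wasserstein metric, recalled in Section \ref{contextsection}.

\begin{thm}\label{maintheorem} Let $\alpha$ be a quadratic irrational. Suppose that $X_1$ has mean zero and variance $\sigma^2 \in (0,\infty)$, and let $L$ be the greatest common divisor of its support. Then, as $N \to \infty$,
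\[ \E (W_N) \sim \frac{L^2 c_1(L \alpha)}{\sigma^2} \cdot \frac{\log N}{N} \quad \textrm{and} \quad \Var (W_N) \sim \frac{L^4 c_2(L \alpha)}{\sigma^4} \cdot \frac{\log N}{N^2}, \]
where $c_1$ and $c_2$ are the positive constants defined in \eqref{cj} below. If moreover $\E (|X_1|^p)<\infty$ for some $p>2$, then
\[ \E (W_N) = \frac{L^2 c_1(L \alpha)}{\sigma^2} \cdot \frac{\log N}{N} + O \left( \frac{1}{N} \right), \qquad \Var (W_N) = \frac{L^4 c_2(L \alpha)}{\sigma^4} \cdot \frac{\log N}{N^2} + O \left( \frac{1}{N^2} \right) . \]
The implied constants depend only on $\alpha$ and the law of $X_1$.
\end{thm}

This is \cite[Theorem 1]{BO}, except that the last error term there is $O((\log \log N)^2/N^2)$.

To define the constants, let $ax^2+bx+c$ be the minimal polynomial of $\alpha$, with coprime integer coefficients and $a>0$. Put $D=b^2-4ac$ and $A=\Z+\Z\alpha$, and let $\xi'$ denote the conjugate of $\xi \in \mathbb{Q}(\alpha)$. The totally positive units of the order $\{ \xi : \xi A \subseteq A \}$ form an infinite cyclic group \cite[Chapter 2]{BS}. Its generator $\varepsilon>1$ is $(t+u\sqrt{D})/2$, where $(t,u)$ is the least positive solution of $t^2-Du^2=4$. In particular, $\varepsilon A=A$ and $\varepsilon'=1/\varepsilon$. We set
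\begin{equation}\label{cj}
Z(\theta) = \sum_{\substack{\xi \in A \\ 1 \le \xi' < \varepsilon}} \frac{1}{|a \xi \xi'|^{\theta}} \quad (\theta>1), \qquad c_1(\alpha) = \frac{D Z(2)}{4 \pi^4 \log \varepsilon}, \qquad c_2(\alpha) = \frac{D^2 Z(4)}{8 \pi^8 \log \varepsilon} .
\end{equation}
The term $\xi=1$ shows that $Z(\theta)>0$, and the convergence of the series is part of Theorem \ref{sumtheorem}. These are the constants of \cite{BO}, and a known functional equation converts them into values of the zeta function of the module $A$.

\begin{thm}[{\cite[Theorem 2]{BO}}]\label{zetatheorem} With the notation above,
\[ c_1(\alpha) = \frac{2\zeta(A,-1)}{D^{1/2} \log \varepsilon} \quad \textrm{and} \quad c_2(\alpha) = \frac{4 \zeta(A,-3)}{9D^{3/2} \log \varepsilon} . \]
\end{thm}

The only earlier proof of these asymptotics known to us is the one in \cite{BO}. We keep its plan, which is to expand $W_N$ in a Fourier series, reduce the mean and the variance to the sums $\sum_{m \le \sqrt{N}} (m \| m \alpha \|)^{-\theta}$, and evaluate those sums. The simplifications are the following.
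\begin{enumerate}
\item[(i)] The variance is computed in \cite{BO} from a sharpened moment estimate of Berkes and Borda \cite[Lemma 9]{BO} on the diagonal, and from a study of $24+36$ orderings of four time indices off the diagonal. One identity, Lemma \ref{covariancelemma}, replaces both.
\item[(ii)] The double Diophantine sum of \cite[Lemma 8]{BO} is split into many ranges, and is the source of the factor $(\log \log N)^2$. Our identity retains the cancellation inside the covariance. The double sum it leads to is bounded by the square of a single sum (Lemma \ref{doublelemma}), and one estimate for single sums (Lemma \ref{singlelemma}) controls every error in the probabilistic part.
\item[(iii)] The sums $\sum_{m \le M} (m \| m \alpha \|)^{-\theta}$ are evaluated in \cite{BO} by counting the representations of each integer by a binary quadratic form, with the help of a formula for the total number of representations by all forms of discriminant $D$. We sum over a strip on which the answer is exact, and need no representation numbers.
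\end{enumerate}
Beyond textbook facts, our proof of Theorem \ref{maintheorem} uses only the Fourier series \eqref{fourier} for $W_N$.

Section \ref{contextsection} contains notation and background. The probabilistic argument, which is valid for every badly approximable $\alpha$, is in Section \ref{badsection}. In Section \ref{quadraticsection} we specialize to quadratic irrationals and derive Theorems \ref{maintheorem} and \ref{zetatheorem}.

\section{Context}\label{contextsection}

\subsection{Notation}

We write $e(x)=\exp (2 \pi \mathrm{i} x)$, and $\| x \|$ for the distance from $x$ to $\Z$. The number $\alpha$ is badly approximable if $\inf_{m \ge 1} m \| m \alpha \|>0$. A random variable is nondegenerate if it is not almost surely constant. Both $f \ll g$ and $f=O(g)$ mean $|f| \le Kg$ with a constant $K$. This constant may depend on $\alpha$, on the law of $X_1$ and on fixed exponents, but on nothing else. Throughout, $N \ge 3$ and
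\[ \varphi(x) = \E (e(xX_1)), \qquad h(x) = \frac{1-|\varphi(x)|^2}{|1-\varphi(x)|^2} = 2 \, \mathrm{Re} \, \frac{1}{1-\varphi(x)} -1 \quad \textrm{for } \varphi(x) \neq 1 . \]

\subsection{The Wasserstein metric}

For probability measures $\mu, \nu$ on $\mathbb{T}$, the quantity $W_{\mathbb{T},2}^2(\mu,\nu)$ is the infimum of $\E (\| U-V \|^2)$ over all pairs of random variables $U,V$ with laws $\mu,\nu$. Graham \cite{GR} proved that every $\mu$ satisfies $W_{\mathbb{T},2}^2(\mu,\lambda) = \sum_{m \neq 0} |\hat{\mu}(m)|^2/(4 \pi^2 m^2)$. For the empirical measure this reads
\begin{equation}\label{fourier}
N^2 W_N = \sum_{m=1}^{\infty} \frac{|T_m|^2}{2 \pi^2 m^2}, \qquad T_m = \sum_{n=1}^N e(m \alpha S_n) .
\end{equation}

\subsection{Earlier work on lattice random walks}

Berkes and Borda \cite{BB} studied the discrepancy of the sequence $S_n \alpha \bmod \Z$, and found a transition between weak and strong dependence. Wu and Zhu \cite{WZ} established the corresponding transition in the Wasserstein metric. A centered walk of finite variance with a badly approximable $\alpha$ is a critical case, in which they showed that $\E (W_N)$ has order $(\log N)/N$. The order of the variance and the constants for quadratic $\alpha$ are due to Borda. He also showed that for a general badly approximable $\alpha$ no such constants need exist \cite[Corollary 6]{BO}.

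\section{Badly approximable numbers}\label{badsection}

In this section we prove the following sharper form of \cite[Theorem 4]{BO}, which requires no moments.

\begin{thm}\label{badtheorem} For every nondegenerate $X_1$ and every badly approximable $\alpha$,
\[ N \, \E (W_N) = \sum_{1 \le m \le \sqrt{N}} \frac{h(m\alpha)}{2 \pi^2 m^2} + O(1), \qquad N^2 \, \Var (W_N) = \sum_{1 \le m \le \sqrt{N}} \left( \frac{h(m\alpha)}{2 \pi^2 m^2} \right)^2 + O(1) . \]
\end{thm}

These hypotheses are in force for the whole section. For $m \in \Z$, put
\[ \varphi_m = \varphi(m\alpha), \qquad d_m = \sqrt{1-|\varphi_m|^2}, \qquad \rho_m = d_m + N^{-1/2} . \]
Thus $d_m$ is the standard deviation of $e(m\alpha X_1)$, and $N^{-1/2} = \rho_0 \le \rho_m = \rho_{-m} \le 2$.

\subsection{Two Diophantine sums}

We have $2d_m^2 = \E (|1-e(m\alpha(X_1-X_2))|^2)$. Since $|1-z_1z_2| \le |1-z_1|+|1-z_2|$ on the unit circle, Minkowski's inequality shows that $d_m$ is subadditive. Keeping only the event $X_1-X_2=q$, for a fixed $q \neq 0$ of positive probability, gives $d_m \gg \| mq\alpha \|$. Hence
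\begin{equation}\label{metric}
\rho_{m \pm k} \le \rho_m + \rho_k \quad (m,k \in \Z), \qquad \rho_m \ge d_m \gg 1/|m| \quad (m \neq 0).
\end{equation}
As $1-|\varphi_m| \ge d_m^2/2$, we also have
\begin{equation}\label{geometric}
\sum_{r=0}^{N-1} |\varphi_m|^r \le \min \{ N, 2 d_m^{-2} \} \ll \rho_m^{-2} \qquad (m \neq 0).
\end{equation}

The first lemma is the usual gap argument for badly approximable numbers, cf.\ \cite[Lemma 7]{BO}.

\begin{lem}\label{singlelemma} For fixed $1<\theta<\tau$, we have $\sum_{m \neq 0} |m|^{-\theta} \rho_m^{-\tau} \ll N^{(\tau-\theta)/2}$.
\end{lem}

\begin{proof} Let $\eta = 2^j N^{-1/2}$ with $j \ge 1$. The set $\{ m \in \Z : \rho_m<\eta \}$ contains $0$. By \eqref{metric}, any two distinct elements $m,k$ of it satisfy $1/|m-k| \ll \rho_{m-k} < 2\eta$, so its gaps are $\gg 1/\eta$. The sum of $|m|^{-\theta}$ over its nonzero elements is therefore $\ll \eta^{\theta}$. Thus the terms with $\eta/2 \le \rho_m<\eta$ contribute $\ll \eta^{\theta-\tau}$, and we sum this over $j \ge 1$.
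\end{proof}

\begin{lem}\label{doublelemma} Summing over all nonzero integers $m,k$ with $m+k \neq 0$ and $\rho_m \le \rho_k$, we have
\[ \sum_{m,k} \frac{1}{m^2 k^2 \rho_m^3 \, \rho_k \, \rho_{m+k}^2} \ll N . \]
\end{lem}

\begin{proof} Put $\ell=m+k$ and $w_m = m^{-2} \rho_m^{-3}$. If $\rho_{\ell} \ge \rho_k/2$, the summand is at most $4 w_m w_k$. Otherwise \eqref{metric} gives $\rho_{\ell} < \rho_k/2 < \rho_m \le \rho_k$, and the inequality
\[ \frac{1}{m^2 k^2} = \frac{1}{\ell^2} \left( \frac{1}{m} + \frac{1}{k} \right)^2 \le \frac{2}{\ell^2} \left( \frac{1}{m^2} + \frac{1}{k^2} \right) \]
shows that the summand is $\ll w_{\ell} w_m + w_{\ell} w_k$. Any two of $m,k,\ell$ determine the third, so the whole sum is $\ll (\sum_{m \neq 0} w_m)^2$. This is $\ll N$ by Lemma \ref{singlelemma}.
\end{proof}

\subsection{The covariance of two exponential sums}

For $m,k \in \Z$ and $n \ge 0$, define
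\[ Y_m = \sum_{1 \le i<j \le N} e(m\alpha(S_j-S_i)), \qquad C(m,k) = \E (Y_m Y_k) - \E (Y_m) \E (Y_k), \]
and
\[ P_n = P_n(m,k) = 1+\sum_{r=1}^n (\varphi_m^r + \varphi_k^r) . \]
Note that $|T_m|^2 = N+Y_m+Y_{-m}$, and that $C(m,k)$ is defined without complex conjugation.

\begin{lem}\label{covariancelemma} We have $\E (|T_m|^2) = \sum_{n=0}^{N-1} P_n(m,-m)$, and
\begin{equation}\label{identity}
C(m,k) = \sum_{1 \le i<j \le N} P_{i-1} \, P_{N-j} \left( \varphi_{m+k}^{j-i} - (\varphi_m \varphi_k)^{j-i} \right) .
\end{equation}
\end{lem}

\begin{proof} The first formula follows from $\E (Y_m) = \sum_{r=1}^{N-1} (N-r) \varphi_m^r$.

For the second, write $Y_m = \sum_I \prod_{n \in I} e(m\alpha X_n)$, where $I$ runs over the nonempty intervals of integers in $(1,N]$. Expand $Y_k$ likewise over intervals $J$. By independence, the pair $(I,J)$ contributes
\[ \varphi_m^{|I \setminus J|} \, \varphi_k^{|J \setminus I|} \left( \varphi_{m+k}^{|I \cap J|} - (\varphi_m \varphi_k)^{|I \cap J|} \right) \]
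to $C(m,k)$. This is zero if $I \cap J$ is empty. Group the other pairs according to $I \cap J=(i,j]$. To the left of $(i,j]$, either neither interval continues, or exactly one of them continues for $r$ steps, where $1 \le r \le i-1$. These options carry the factors $1$, $\varphi_m^r$ and $\varphi_k^r$, whose sum is $P_{i-1}$. The choice on the right is made independently, and gives $P_{N-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{badtheorem}}

\begin{proof}[Proof of Theorem \ref{badtheorem}] By \eqref{fourier}, $N^2 W_N = N/12 + \sum_{m \neq 0} Y_m/(2 \pi^2 m^2)$. Since $|Y_m| \le N^2$, we may take expectations term by term, and obtain
\begin{equation}\label{expansion}
N^2 \, \E (W_N) = \sum_{m=1}^{\infty} \frac{\E (|T_m|^2)}{2 \pi^2 m^2}, \qquad N^4 \, \Var (W_N) = \sum_{m,k \neq 0} \frac{C(m,k)}{4 \pi^4 m^2 k^2} .
\end{equation}

\emph{The terms with $m+k \neq 0$.} By symmetry we may assume $\rho_m \le \rho_k$. Then \eqref{geometric} gives $P_n \ll \rho_m^{-2}$ for $n<N$. Put $u=\varphi_{m+k}$ and $v=\varphi_m \varphi_k$. The Cauchy--Schwarz inequality gives the classical bound
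\begin{equation}\label{cauchy}
|u-v| = \left| \E \big( (e(m\alpha X_1)-\varphi_m)(e(k\alpha X_1)-\varphi_k) \big) \right| \le d_m d_k \le \rho_m \rho_k .
\end{equation}
Using $u^n-v^n = (u-v) \sum_{r+s=n-1} u^r v^s$, the inequality $|v| \le |\varphi_k|$ and \eqref{geometric}, we get
\[ \sum_{n=1}^{N-1} |u^n-v^n| \le |u-v| \sum_{r=0}^{N-1} |u|^r \sum_{s=0}^{N-1} |v|^s \ll \frac{\rho_m}{\rho_k \, \rho_{m+k}^2} . \]
Now \eqref{identity} yields
\[ C(m,k) \ll \frac{N}{\rho_m^3 \, \rho_k \, \rho_{m+k}^2} . \]
By Lemma \ref{doublelemma}, these terms contribute $O(N^2)$ to the second sum in \eqref{expansion}.

\emph{The mean, and the terms with $m+k=0$.} Let $m \ge 1$ and $P_n=P_n(m,-m)$. Again $P_n \ll \rho_m^{-2}$ for $n<N$, so Lemma \ref{covariancelemma} gives
\begin{equation}\label{crude}
\E (|T_m|^2) \ll N \rho_m^{-2}, \qquad C(m,-m) \ll N^2 \rho_m^{-4} .
\end{equation}
If $m \le \sqrt{N}$, then $d_m \gg N^{-1/2}$ by \eqref{metric}, and hence $1-|\varphi_m| \gg \rho_m^2$. In this range the number $h_m = h(m\alpha) = \lim_{n \to \infty} P_n$ satisfies
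\[ h_m \ll \rho_m^{-2}, \qquad \sum_{n=0}^{\infty} |P_n-h_m| \le 2 \sum_{r=1}^{\infty} r |\varphi_m|^r \ll \rho_m^{-4} . \]
Moreover, the summand in \eqref{identity} is
\[ P_{i-1} P_{N-j} \left( 1-|\varphi_m|^{2(j-i)} \right) = h_m^2 + O \left( \frac{|P_{i-1}-h_m| + |P_{N-j}-h_m|}{\rho_m^2} + \frac{|\varphi_m|^{j-i}}{\rho_m^4} \right) . \]
For $m \le \sqrt{N}$, Lemma \ref{covariancelemma} therefore gives
\begin{equation}\label{fine}
\E (|T_m|^2) = N h_m + O(\rho_m^{-4}), \qquad 2C(m,-m) = N^2 h_m^2 + O(N \rho_m^{-6}) .
\end{equation}

Insert \eqref{fine} for $m \le \sqrt{N}$ and \eqref{crude} for $m>\sqrt{N}$ into \eqref{expansion}, noting that each $m \ge 1$ accounts for the two pairs $(m,-m)$ and $(-m,m)$. The main terms are $N$ and $N^2$ times the two sums in the theorem. By Lemma \ref{singlelemma}, the error in $N^2 \, \E (W_N)$ is
\[ \ll \sum_{1 \le m \le \sqrt{N}} \frac{1}{m^2 \rho_m^4} + \sum_{m>\sqrt{N}} \frac{N}{m^2 \rho_m^2} \le \sum_{m=1}^{\infty} \frac{1}{m^2 \rho_m^4} + N^{3/4} \sum_{m=1}^{\infty} \frac{1}{m^{3/2} \rho_m^2} \ll N . \]
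The errors in $N^4 \, \Var (W_N)$ are the same terms, each multiplied by $N/(m\rho_m)^2$. This factor is $\ll N$ by \eqref{metric}, so their total is $O(N^2)$.
\end{proof}

The cancellation in \eqref{cauchy} gains a factor $\rho_m/\rho_k$ over the bound $|u^n-v^n| \le |u|^n+|v|^n$. This matters when one of the intervals $I,J$ lies inside the other. In \cite[Section 3.3]{BO}, where the two parts of the covariance are bounded separately, nested intervals produce the frequencies $m_1, m_1 \pm m_2, m_1$. The estimate applied there, \cite[Lemma 8]{BO}, concerns $m_1, m_1 \pm m_2, m_2$, so that case appears to need an additional argument. Identity \eqref{identity} covers nested and crossing intervals together.

\section{Quadratic irrationals}\label{quadraticsection}

From now on $\alpha$ is a quadratic irrational, and $a,b,c,D,A,\varepsilon,Z$ are as in the Introduction. For every nonzero $\xi = m\alpha-n \in A$,
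\begin{equation}\label{norm}
a \xi \xi' = an^2+bmn+cm^2 \in \Z \setminus \{ 0 \} .
\end{equation}
If $m \ge 1$ and $n$ is the integer nearest to $m\alpha$, then $|\xi|=\| m\alpha \|$ and $\xi' \ll m$. Thus $\alpha$ is badly approximable.

\subsection{The asymptotics of a Diophantine sum}

The next result is due to Beck \cite{BE} for $\theta=2$, and to Borda \cite[Theorem 11]{BO} in general. Studying the numbers $m\alpha \bmod \Z$ through the action of a unit is a classical idea, which goes back at least to Hecke \cite{HE}.

\begin{thm}\label{sumtheorem} Let $\theta>1$ be fixed. Then $Z(\theta)<\infty$, and for all real $M \ge 1$,
\[ \sum_{1 \le m \le M} \frac{1}{(m \| m\alpha \|)^{\theta}} = \frac{D^{\theta/2} Z(\theta)}{\log \varepsilon} \log M + O(1) . \]
\end{thm}

\begin{proof} Nothing changes if $\alpha$ is replaced by $-\alpha$, so we may assume that $\Delta = \alpha'-\alpha$ is positive. Then $a\Delta=\sqrt{D}$. Multiplication by $\varepsilon^{-1}$ permutes $A$, preserves $\xi\xi'$ and multiplies $\xi'$ by $\varepsilon$. Hence for every integer $K \ge 1$,
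\begin{equation}\label{strip}
\sum_{\substack{\xi \in A \\ 1 \le \xi'<\varepsilon^K}} \frac{1}{|a\xi\xi'|^{\theta}} = K Z(\theta) .
\end{equation}
The points $(\xi,\xi')$ with $\xi \in A$ form a lattice in the plane, so each unit square contains $O(1)$ of them. The terms of \eqref{strip} with $|\xi| \ge 1/2$ therefore contribute $\ll \sum_{i,j \ge 1} (ij)^{-\theta} \ll 1$.

The nonzero elements of $A$ with $|\xi|<1/2$ are the numbers $\xi_m = m\alpha-n_m$ with $m \neq 0$, where $n_m$ is the integer nearest to $m\alpha$. They satisfy $|\xi_m|=\| m\alpha \|$ and $\xi_m' = m\Delta+\xi_m$. The conditions $1 \le \xi_m'<\varepsilon^K$ and $1 \le m \le \varepsilon^K/\Delta$ thus agree for all but $O(1)$ values of $m$. Each term of \eqref{strip} is at most $1$ by \eqref{norm}, so $Z(\theta)$ is finite and
\[ \sum_{1 \le m \le \varepsilon^K/\Delta} \frac{1}{|a\xi_m\xi_m'|^{\theta}} = K Z(\theta) + O(1) . \]
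Finally, for $m \ge 1$ we have $|a\xi_m\xi_m'|^{\theta} \ge |a\xi_m\xi_m'| \gg m|\xi_m|$, and so
\[ \frac{1}{(\sqrt{D} \, m \| m\alpha \|)^{\theta}} = \frac{|1+\xi_m/(m\Delta)|^{\theta}}{|a\xi_m\xi_m'|^{\theta}} = \frac{1}{|a\xi_m\xi_m'|^{\theta}} + O \left( \frac{1}{m^2} \right) . \]
This proves the theorem for $M=\varepsilon^K/\Delta$. The general case follows because the sum is nondecreasing in $M$.
\end{proof}

\subsection{Proof of Theorem \ref{maintheorem}}

As in \cite{BO}, it remains to insert the Taylor expansion of $\varphi$.

\begin{proof}[Proof of Theorem \ref{maintheorem}] Passing from $(X_n,\alpha)$ to $(X_n/L,L\alpha)$ preserves $W_N$ and divides $\sigma^2$ by $L^2$, so we may assume $L=1$. Then the continuous $1$-periodic function $\varphi$ equals $1$ only on $\Z$, and $1-\varphi(x) = 2\pi^2\sigma^2x^2(1+o(1))$ as $x \to 0$. Consequently
\[ H(x) = \pi^2 \sigma^2 \| x \|^2 h(x) \]
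is bounded on $\mathbb{R} \setminus \Z$, and tends to $1$ as $\| x \| \to 0$. Put
\[ R_N = \sum_{1 \le m \le \sqrt{N}} \frac{|H(m\alpha)-1|}{(m \| m\alpha \|)^2} . \]
For $j=1,2$, Theorem \ref{sumtheorem} and the bounds $H^j-1 \ll |H-1|$ and $m \| m\alpha \| \gg 1$ give
\[ \sum_{1 \le m \le \sqrt{N}} \left( \frac{h(m\alpha)}{2\pi^2m^2} \right)^j = \frac{1}{(2\pi^4\sigma^2)^j} \sum_{1 \le m \le \sqrt{N}} \frac{H(m\alpha)^j}{(m \| m\alpha \|)^{2j}} = \frac{c_j(\alpha)}{\sigma^{2j}} \log N + O(1+R_N) . \]
By Theorem \ref{badtheorem}, it suffices to show that $R_N=o(\log N)$, and that $R_N=O(1)$ under the extra moment assumption.

Given $\eta>0$, choose $\delta>0$ such that $|H(x)-1| \le \eta$ whenever $0<\| x \|<\delta$. The terms of $R_N$ with $\| m\alpha \|<\delta$ contribute $O(\eta \log N)$ by Theorem \ref{sumtheorem}, and the others contribute $O(\delta^{-2})$. Hence $R_N=o(\log N)$.

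Suppose now that $\E (|X_1|^p)<\infty$, where we may take $2<p<3$. The $o(1)$ in the expansion of $\varphi$ is then $O(|x|^{p-2})$, so $H(x)-1 \ll \| x \|^{p-2}$. Therefore
\[ R_N \ll \sum_{r=0}^{\infty} 2^{-r(p-2)} \sum_{2^r \le m<2^{r+1}} \frac{1}{(m \| m\alpha \|)^{4-p}} \ll 1, \]
since each inner sum is $O(1)$ by Theorem \ref{sumtheorem} with $\theta=4-p>1$.
\end{proof}

\subsection{The constants as zeta values}

The proof of Theorem \ref{maintheorem} is complete. We end by recalling from \cite{BO} how \eqref{cj} leads to Theorem \ref{zetatheorem}.

Let $B=wA$ with a nonzero $w \in \mathbb{Q}(\alpha)$, and let $\mathcal{N}(B)>0$ be the greatest common divisor of the rational numbers $\xi\xi'$, $\xi \in B$. The zeta function $\zeta(B,s)$ is the meromorphic continuation of $\sum (\mathcal{N}(B)/(\xi\xi'))^s$, where $\xi$ runs over the totally positive elements of $B$ modulo powers of $\varepsilon$. We use the following functional equation of Kramer \cite{KR}, see also \cite[p.~42]{VZ}: if $ww'<0$ and $k \ge 2$ is an integer, then
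\begin{equation}\label{functional}
\zeta(A,k) + (-1)^k \zeta(wA,k) = \frac{2^{2k-1} \pi^{2k}}{D^{k-1/2} ((k-1)!)^2} \, \zeta(A,1-k) .
\end{equation}

\begin{proof}[Proof of Theorem \ref{zetatheorem}] Fix $w$ with $ww'<0$. By \eqref{norm}, $\mathcal{N}(A)=1/a$ and $\mathcal{N}(wA)=|ww'|/a$. The series $Z(\theta)$ has one term for each orbit of the group $\{ \pm \varepsilon^j : j \in \Z \}$ on $A \setminus \{ 0 \}$. The orbits with $\xi\xi'>0$ contribute $\zeta(A,\theta)$. Multiplication by $w$ shows that those with $\xi\xi'<0$ contribute $\zeta(wA,\theta)$. By \eqref{functional},
\[ Z(2) = \frac{8\pi^4}{D^{3/2}} \, \zeta(A,-1), \qquad Z(4) = \frac{32\pi^8}{9D^{7/2}} \, \zeta(A,-3), \]
and substituting these into \eqref{cj} finishes the proof.
\end{proof}

\end{document}
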